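\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\La}{\Lambda}
\newcommand{\muML}{\mu\mathtt{ML}_{\Lambda}}
\newcommand{\MSO}{\mathtt{MSO}_{\Lambda}}
\newcommand{\One}{\mathtt{1ML}^{+}_{\Lambda}}
\newcommand{\Prop}{\mathtt{X}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\satone}{\Vdash^{1}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\tg}{\mathsf{tg}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\pat}{\mathsf{pat}}
\renewcommand{\phi}{\varphi}

\title[Definable Nablas]{Definable Nablas:\\ Expressive Completeness for Coalgebraic $\mu$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

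\begin{document}

\begin{abstract}
We prove that every coalgebraic $\mu$-calculus with a disjunctive basis is the bisimulation-invariant fragment of the corresponding monadic second-order logic. This answers a question of Enqvist and Venema, without the uniformity assumption under which they asked it. The characterization holds over finite models as well as over all models. It needs only a one-step condition, definability of nablas, which is strictly weaker than having a disjunctive basis. Instances include the full $\mu$-calculus of every weak pullback preserving functor, the monotone $\mu$-calculus, and the graded $\mu$-calculus over finite graphs.

The same condition gives a Lyndon theorem and uniform Lyndon interpolation, and for signatures that can describe single transitions it is equivalent to the latter. Finally, we show that expressive completeness does not extend to all set functors: it fails for the functor of Aczel and Mendler.
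\end{abstract}

\maketitle

\section{Introduction}

By the Janin--Walukiewicz theorem~\cite{JW}, a property of Kripke models is definable in the modal $\mu$-calculus precisely if it is bisimulation invariant and definable in monadic second-order logic. Both logics have coalgebraic versions, $\muML$ and $\MSO$, for each signature $\La$ of monotone predicate liftings for a set functor $\T$. Enqvist, Seifan \& Venema~\cite{ESV15,ESV17} introduced $\MSO$ and asked for which functors the theorem persists when $\La$ contains all monotone liftings. They gave a sufficient condition, verified it for the powerset, bag and exponential polynomial functors, and treated monotone neighborhood models by an additional argument.

Enqvist \& Venema~\cite{EV} showed that a \emph{disjunctive basis} for $\La$ entails a simulation theorem, a Lyndon theorem and uniform interpolation. The first published version of their paper also claimed a Janin--Walukiewicz theorem for \emph{uniform} disjunctive bases. The corrected version withdraws the proof and records the claim as an open question. Over finite models the problem was long open even for Kripke models, until Colcombet, Doumane \& Kuperberg~\cite{CDK} settled that case.

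Our main result, Theorem~\ref{t:jw}, is that $\muML$ is the invariant fragment of $\MSO$ for \emph{every} signature with a disjunctive basis, both over all models and over finite models. In fact it suffices that $\La$ \emph{defines nablas}: Moss' modality~\cite{Moss}, applied to a definable set of transitions, should be expressible on those one-step models in which every point is marked and every variable is used. Monotone modal logic meets this condition, although it has no disjunctive basis. Behind the result lies a simulation theorem whose input is an arbitrary invariant class of finite models satisfying a Myhill--Nerode condition. It also shows that over finite graphs the graded $\mu$-calculus is the fragment of ordinary monadic second-order logic that is invariant under graded bisimulation.

Under the same weaker hypothesis we prove the Lyndon theorem for $\muML$, and strengthen uniform interpolation to uniform Lyndon interpolation. If single transitions are definable, the hypothesis is also necessary for this form of interpolation (Theorem~\ref{t:nec}).

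One might hope that for expressive completeness no hypothesis is needed once all monotone liftings are allowed. Theorem~\ref{t:cex} refutes this for the functor of triples with at most two distinct entries. As far as we know, no such functor was known before.

The method of Sections~\ref{s:rec} and~\ref{ss:arrows} is adapted from~\cite{CDK}. Three ideas come from there: to add nondeterministic choices to finite systems, to show that a finite algebra survives this addition, and to use extremal elements to reduce acceptance to a condition on paths. We let the resolution of a choice also pass to a cover of a transition. This is what allows nablas to express the resulting automaton. All these steps are proved below, and no result of~\cite{CDK} is assumed. Unlike~\cite{EV,CDK}, we make no claims about effectiveness.

\section{Preliminaries}

\subsection{Models and formulas}

Throughout, $\T$ is a set functor. An $n$-ary \emph{predicate lifting} is a family of maps $\lambda_X:(\Pw X)^n\to\Pw\T X$ that is natural with respect to inverse images. A \emph{signature} $\La$ is a set of monotone predicate liftings, closed under Boolean duals. The logic $\muML$ has proposition letters, Boolean connectives, a modality for each $\lambda\in\La$, and fixpoint operators; see~\cite{EV}.

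Fix a finite set $\Prop$ of proposition letters, let $C=\Pw\Prop$ be the set of \emph{colors}, and put $\F=C\times\T$. A \emph{model} is an $\F$-coalgebra $\bbS=(S,\sigma)$, and a \emph{morphism} of models is a morphism of $\F$-coalgebras. Where an element of $\F X$ is used in place of an element of $\T X$, its color is ignored.

A class of pointed models is \emph{invariant} if, for each morphism $h:\bbS\to\bbS'$, it contains $(\bbS,s)$ iff it contains $(\bbS',hs)$. This amounts to invariance under behavioral equivalence. For a class of finite models, only morphisms between finite models are considered.

The logic $\MSO$~\cite{ESV15} has the grammar
\[
\phi::=\mathsf{sr}(p)\mid p\subseteq q\mid\lambda(p,q_1,\dots,q_n)\mid\neg\phi\mid\phi\vee\phi\mid\exists p.\phi ,
\]
where quantifiers range over sets of points. In $(\bbS,s)$ with valuation $V$, the formula $\mathsf{sr}(p)$ says that $V(p)=\{s\}$, and $\lambda(p,q_1,\dots,q_n)$ says that $\sigma(x)\in\lambda_S(V(q_1),\dots,V(q_n))$ for all $x\in V(p)$.

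\begin{fact}[\cite{ESV15}]\label{f:easy}
Every $\muML$-formula is invariant and equivalent to an $\MSO$-formula.
\end{fact}

\subsection{One-step logic and automata}

For a finite set $A$, the set $\One(A)$ of \emph{positive one-step formulas} consists of the lattice combinations of modalities applied to lattice combinations of variables from $A$, with $\top$ and $\bot$ allowed at both levels. A \emph{one-step model} $(X,\xi,m)$ consists of a set $X$, an element $\xi\in\T X$ and a \emph{marking} $m:X\to\Pw A$. Satisfaction, written $\satone$, is monotone in $m$. It is also \emph{natural}: for $f:X\to X'$ we have $X,\xi,m'f\satone\alpha$ iff $X',\T f(\xi),m'\satone\alpha$. We write $\eta$ for the map $a\mapsto\{a\}$.

A \emph{$\La$-automaton} $\bbA=(A,\Theta,\Omega,a_I)$ has a finite set $A$ of states, a transition map $\Theta:A\times C\to\One(A)$, a priority map and an initial state. At position $(a,s)$ of its acceptance game, $\exists$ picks a marking $m$ with $S,\sigma(s),m\satone\Theta(a,c)$, where $c$ is the color of $s$. Then $\forall$ picks a position $(a',s')$ with $a'\in m(s')$. A player who is stuck loses, and infinite matches are decided by the parity condition.

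\begin{fact}[\cite{FLV}]\label{f:aut}
$\La$-automata and $\muML$-formulas define the same classes of pointed models.
\end{fact}

We also use that parity games on arbitrary graphs are positionally determined, and that every $\omega$-regular language is recognized by a deterministic parity automaton~\cite{GTW}.

\section{Definable nablas}

\subsection{The condition}

Let $A$ be finite and nonempty. A set $\Gamma\subseteq\T A$ is \emph{definable} if it is a finite Boolean combination of sets $\lambda_A(U_1,\dots,U_n)$ with $\lambda\in\La$. Complements can be eliminated by means of duals. So by naturality there is then a formula $\alpha_\Gamma\in\One(A)$ such that, for all $l:Y\to A$ and $\upsilon\in\T Y$,
\begin{equation}\label{eq:alpha}
Y,\upsilon,\eta l\satone\alpha_\Gamma\quad\text{iff}\quad\T l(\upsilon)\in\Gamma .
\end{equation}
For a marking $m:X\to\Pw A$ put $R_m=\{(x,a)\mid a\in m(x)\}$. We call $m$ \emph{full} if both projections $\pi_X$, $\pi_A$ of $R_m$ are surjective.

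\begin{definition}
The signature $\La$ \emph{defines nablas} if for every finite nonempty $A$ and every definable $\Gamma\subseteq\T A$ there is a formula $\nabla\Gamma\in\One(A)$ such that, for all finite one-step models with a full marking,
\begin{equation}\label{eq:nabla}
X,\xi,m\satone\nabla\Gamma\quad\text{iff}\quad
\T\pi_X(\rho)=\xi\text{ and }\T\pi_A(\rho)\in\Gamma\text{ for some }\rho\in\T R_m .
\end{equation}
We call such a $\rho$ a \emph{witness}.
\end{definition}

If a positive formula holds in $(A,\gamma,\eta)$ for all $\gamma\in\Gamma$, then it holds whenever there is a witness $\rho$. Indeed, it holds successively in $(R_m,\rho,\eta\pi_A)$, in $(R_m,\rho,m\pi_X)$ and in $(X,\xi,m)$. So for such a formula only the direction from left to right in~\eqref{eq:nabla} needs proof.

\subsection{Examples}\label{ss:ex}

\subsubsection*{Disjunctive bases}
A positive one-step formula $\delta$ is \emph{disjunctive} if, whenever $X,\xi,m\satone\delta$, there are a one-step model $(Y,\upsilon,n)$ of $\delta$ and a map $f:Y\to X$ with $\T f(\upsilon)=\xi$, such that $n(y)\subseteq m(fy)$ and $|n(y)|\le1$ for all $y$. We need only one property of disjunctive bases~\cite[Section~3.2]{EV}. If $\La$ has one, then every $\alpha\in\One(A)$ is equivalent to $\delta[\wedge_A]$ for a disjunctive $\delta\in\One(\Pw A)$, where $\wedge_A$ substitutes $\bigwedge B$ for the variable $B$.

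\begin{prop}\label{p:db}
Every signature with a disjunctive basis defines nablas.
\end{prop}

\begin{proof}
Write $\alpha_\Gamma$ as $\delta[\wedge_A]$. Put $\nabla\Gamma=\delta[\theta]$, where $\theta(\varnothing)=\top$, $\theta(\{a\})=a$ and $\theta(B)=\bot$ for $|B|\ge2$. The substitutions $\theta$ and $\wedge_A$ agree under markings of the form $\eta l$, so $\nabla\Gamma$ also satisfies~\eqref{eq:alpha}.

Let $X,\xi,m\satone\nabla\Gamma$ with $m$ full. Then $\delta$ holds under the marking $x\mapsto\{\varnothing\}\cup\{\{a\}\mid a\in m(x)\}$. Take $(Y,\upsilon,n)$ and $f$ by disjunctiveness, and choose $l(y)\in m(fy)$ with $n(y)\subseteq\{\varnothing,\{l(y)\}\}$. By monotonicity $Y,\upsilon,\eta l\satone\nabla\Gamma$, so $\T l(\upsilon)\in\Gamma$. Hence $\T\langle f,l\rangle(\upsilon)$ is a witness.
\end{proof}

This covers basic and graded modal logic~\cite[Section~3.3]{EV}.

\subsubsection*{Weak pullback preserving functors}
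If $\T$ preserves weak pullbacks, then the signature of all monotone liftings defines nablas. The right-hand side of~\eqref{eq:nabla} makes sense for all one-step models and is monotone in $m$. It is natural, because $R_{m'f}$ is the pullback of $R_{m'}\to X'$ along $f:X\to X'$. So it is itself a monotone lifting. Examples are the list functor and the finitely supported distribution functor.

\subsubsection*{Monotone modal logic}
Let $\T X$ consist of the upward closed families of subsets of $X$, with $\xi\in\Box_X(U)$ iff $U\in\xi$, and let $\Diamond$ be the dual of $\Box$. This signature has no disjunctive basis~\cite[Section~3.3]{EV}, but it defines nablas. In the manner of~\cite{SV}, put
\[
\nabla\Gamma=\bigvee_{\gamma\in\Gamma}\Big(\bigwedge_{U\in\gamma}\Box{\textstyle\bigvee}U\wedge\bigwedge_{U\notin\gamma}\Diamond{\textstyle\bigvee}(A\setminus U)\Big).
\]
The disjunct for $\gamma$ holds in $(A,\gamma,\eta)$. In $(X,\xi,m)$ it says that $\{x\mid m(x)\cap U\ne\varnothing\}\in\xi$ for $U\in\gamma$, and that $\{x\mid m(x)\subseteq U\}\notin\xi$ for $U\notin\gamma$. Let $\rho$ be generated by the sets $\pi_X^{-1}Z$ for $Z\in\xi$ and $\pi_A^{-1}U$ for $U\in\gamma$. If $m$ is full, the first condition gives $\T\pi_X(\rho)=\xi$ and the second gives $\T\pi_A(\rho)=\gamma$.

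\section{Systems and recognizable classes}\label{s:rec}

In this section $\La$ is arbitrary, and $L$ is an invariant class of finite pointed models.

\subsection{Systems}

\begin{definition}
A \emph{symbol} is a pair $(Y,\xi)$, where $Y$ is a finite nonempty set of \emph{directions} and $\xi\in\F Y$. A \emph{system} $N$ with a finite set $E$ of \emph{exits} consists of
\begin{itemize}
\item a finite set $V$ of \emph{nodes} and a nonempty set $I_N\subseteq V+E$ of \emph{initial positions};
\item for each node $v$, a symbol $(Y_v,\xi_v)$ and nonempty sets $N(v,y)\subseteq V+E$ of \emph{successors}, one for each $y\in Y_v$.
\end{itemize}
It is \emph{guarded} if $I_N\subseteq V$, \emph{closed} if $E=\varnothing$, and \emph{unary} if $E=\{*\}$. Closed systems also count as unary. It is a \emph{graph} if $I_N$ and all $N(v,y)$ are singletons, which we identify with their elements. A \emph{context} is a unary graph.
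\end{definition}

A closed graph $G$ denotes the finite pointed model with $\sigma(v)=\F(G(v,-))(\xi_v)$, and we write $G\in L$ if this model is in $L$. A finite pointed model has a \emph{canonical graph}, in which $v$ carries the symbol $(S,\sigma(v))$ and direction $y$ leads to $y$.

Given unary systems $d=(d_e)_{e\in E}$, the unary system $N(d)$ is the disjoint union of $N$ and the $d_e$, sharing the exit $*$, with the initial positions of $N$ and with each occurrence of $e$ replaced by all of $I_{d_e}$. We use three special cases.
\begin{itemize}
\item For unary $s,t$ we write $st$ for $s(t)$. This operation is associative.
\item A symbol $a=(Y,\xi)$ is a one-node graph with exits $Y$, so $a(d)$ is defined.
\item If $N$ has no nodes and two exits, both initial, we write $s+t$ for $N(s,t)$.
\end{itemize}
For guarded unary $s$, the closed system $s^\omega$ results from replacing $*$ by $I_s$.

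\begin{definition}
Let $N,N'$ have the same exits. A \emph{morphism} $h:N\to N'$ is a map of nodes, extended by the identity on exits, with maps $p_v:Y_v\to Y_{hv}$ such that
\[
h[I_N]\subseteq I_{N'},\qquad \F p_v(\xi_v)=\xi_{hv},\qquad h[N(v,y)]\subseteq N'(hv,p_vy).
\]
If all $p_v$ are identities and all inclusions are equalities, we say that $N$ \emph{folds to} $N'$. A \emph{resolution} of $N$ is a graph with a morphism to $N$.
\end{definition}

Morphisms compose, and every system has a resolution. A morphism of closed graphs is a morphism of the models they denote.

\subsection{Recognizability}

The following relation is modelled on Arnold's congruence for infinite words~\cite{Arnold}.

\begin{definition}
For contexts $u,u'$ put $u\sim u'$ if both are unguarded, or both are guarded and, for all contexts $g,g'$,
\[
g(ug')^\omega\in L\quad\text{iff}\quad g(u'g')^\omega\in L .
\]
We write $[u]$ for the \emph{class} of $u$. We call $L$ \emph{$\La$-recognizable} if
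\begin{enumerate}
\item[(R1)] there are finitely many classes, and
\item[(R2)] for every finite nonempty family $u=(u_y)_{y\in Y}$ of contexts, color $c$ and class $\kappa$, the set $\{\xi\in\T Y\mid (Y,(c,\xi))(u)\in\kappa\}$ is definable.
\end{enumerate}
\end{definition}

A guarded context $u$ \emph{occurs} in a closed graph $H$ if $H$ arises from $u$ by adding nodes and replacing $*$ by one fixed node, which is either an added node or $I_u$. We require that $I_H$ and the successors of the added nodes are also added nodes or $I_u$.

\begin{prop}\label{p:cong}\leavevmode
\begin{enumerate}
\item If there is a morphism between two contexts, they have the same class.
\item If $G$ is a graph and $u_e\sim u'_e$ for all its exits $e$, then $G(u)\sim G(u')$.
\item If $u\sim u'$ are guarded, then $u^\omega\sim u'^\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
A morphism $u\to u'$ of guarded contexts induces one from $g(ug')^\omega$ to $g(u'g')^\omega$. This gives (1).

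Suppose $u$ occurs in $H$. Let $g$ and $g'$ be two copies of the added nodes, with $I_u$ turned into the exit. Start $g$ at $I_H$, and $g'$ at the node that replaced $*$. Then $g(ug')^\omega$ folds to $H$. So replacing $u$ by some $u'\sim u$ does not affect membership of $H$ in $L$. Items (2) and (3) follow by making such replacements one at a time. Unguarded contexts $u_e,u'_e$ are handled by (1), since both receive a morphism from the context without nodes.
\end{proof}

Let $Q$ be the set of classes of closed graphs. The \emph{class} of a finite pointed model is that of its canonical graph. By (1) it is also the class of every closed graph denoting the model, and it is preserved by morphisms. Clearly $L$ is a union of such classes.

\subsection{A preorder on systems}

For a unary system $s$, let $\res(s)$ be the nonempty set of classes of its resolutions. For a context, $\res(u)=\{[u]\}$.

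A morphism $h:s\to t$ gives $\res(s)\subseteq\res(t)$, and \emph{if it is a folding then $\res(s)=\res(t)$}. To see this, let $r:G\to t$ be a resolution. Take the pairs $(g,v)$ with $rg=hv$, and give $(g,v)$ the symbol of $g$. As $h$ is a folding, the initial position and the successors in $G$ can be lifted to such pairs. The result is a graph with morphisms to both $s$ and $G$.

A \emph{splitting} of a system $N$ is a graph $G$ with a map $\pi$ from its exits to those of $N$, such that renaming the exits by $\pi$ turns $G$ into a resolution of $N$.

\begin{prop}\label{p:subst}
The set $\res(N(d))$ consists of the classes $[G(u)]$, where $(G,\pi)$ is a splitting of $N$ and $[u_e]\in\res(d_{\pi e})$ for each exit $e$ of $G$. In particular, for fixed $N$ it is a monotone function of the sets $\res(d_e)$, and $\res(s+t)=\res(s)\cup\res(t)$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:cong} we may take $u_e$ to be a resolution of $d_{\pi e}$. Then $G(u)$ is a resolution of $N(d)$.

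Conversely, let $r:H\to N(d)$ be a resolution, and let $G$ consist of the nodes mapped to nodes of $N$. Suppose that a direction $y$ of a node $v$ of $G$ leads to a position $w$ outside $G$. Then $rw\in I_{d_e}$ for some exit $e\in N(rv,p_vy)$. Let this direction lead to a new exit $e'$ with $\pi e'=e$, and let $u_{e'}$ be the part of $H$ mapped into $d_e$, started at $w$. Treat $I_H$ in the same way. Then $G(u)$ folds to $H$.
\end{proof}

\begin{definition}
For unary systems put $s\le t$ if $\res(sd)\subseteq\res(td)$ for all unary $d$. Write $\equiv$ for the associated equivalence.
\end{definition}

The system $N((s_ed)_e)$ folds to $N(s)d$. So Proposition~\ref{p:subst} shows that $N(s)$ is monotone in each $s_e$, and that $s+t$ is a least upper bound of $s$ and $t$. Composition is monotone in its left argument too, by associativity. Finally, the $\equiv$-class of $s$ is determined by the map $\res(d)\mapsto\res(sd)$. Hence \emph{under \textup{(R1)} the relation $\equiv$ has finite index}.

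\begin{prop}\label{p:omega}
If $s\le t$ are guarded, then $\res(s^\omega)\subseteq\res(t^\omega)$.
\end{prop}

\begin{proof}
A \emph{block graph} consists of a finite family $(G_j)_{j\in J}$ of splittings of $s$ or of $t$, an initial index $j_0$, and an index $\ell(e)\in J$ for each exit $e$ of each block. It stands for the closed graph that starts in $G_{j_0}$ and in which $e$ is replaced by the initial node of $G_{\ell(e)}$. If all blocks are splittings of $t$, this is a resolution of $t^\omega$.

Let $r:H\to s^\omega$ be a resolution. Call a direction $y$ of a node $v$ \emph{returning} if $r(H(v,y))\notin s(rv,p_vy)$. In that case $*\in s(rv,p_vy)$ and $r(H(v,y))\in I_s$. For each node $j$ with $rj\in I_s$, take a copy of $H$ started at $j$, in which every returning direction leads to its own exit, linked to its old target. This is a block graph made of splittings of $s$, and it folds to $H$.

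It remains to show that one splitting $G_i$ of $s$ in a block graph can be exchanged for a splitting of $t$ without changing the class. For $j\in J$, let $g_j$ be the context obtained by deleting block $i$, turning all links to $i$ into $*$, and starting in block $j$ (at $*$ if $j=i$). Put $u=G_i((g_{\ell(e)})_e)$. Then $g_{j_0}u^\omega$ folds to the block graph. With $d=\sum_jg_j$ we have $[u]\in\res(sd)\subseteq\res(td)$. By Propositions~\ref{p:subst} and~\ref{p:cong} there are a splitting $G'$ of $t$ and indices $\ell'(e)\in J$ such that $u\sim u':=G'((g_{\ell'(e)})_e)$. Replace block $i$ and its outgoing links by $G'$ and $\ell'$. The contexts $g_j$ are unchanged, so $g_{j_0}u'^\omega$ folds to the new block graph. By Proposition~\ref{p:cong} the class is the same.
\end{proof}

For a closed system $N$ and a nonempty set $J$ of nodes, $N@J$ denotes $N$ with initial set $J$. For a node $v$, the unary system $N[J,v]$ results from $N@J$ by deleting $v$ and writing $*$ for it everywhere. If $a$ is the symbol of $v$ and $d_y=N[N(v,y),v]$, then the evident foldings give
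\begin{equation}\label{eq:cut}
\res(N@v)=\res(a(d)^\omega),\qquad \res(N@J)=\res\big(N[J,v]\,(N@v)\big).
\end{equation}

\section{Automata and simulation}

\begin{thm}[Simulation]\label{t:sim}
Suppose that $\La$ defines nablas. For every invariant $\La$-recognizable class $L$ there is a $\La$-automaton that accepts a finite pointed model iff it belongs to $L$.
\end{thm}

Fix such a class $L$. We first describe the class of a graph by a local condition and a condition on its closed walks. Then we express the local condition by nablas.

\subsection{Arrows}\label{ss:arrows}

A closed system $N$ has \emph{value} $q\in Q$ if $\res(N)=\{q\}$. A guarded unary system $s$ is \emph{$q$-good} if $s^\omega$ has value $q$. By Proposition~\ref{p:omega}, every guarded system below a $q$-good one is $q$-good.

\begin{definition}
An \emph{arrow} from $q$ to $q'$ is a tuple $b=(q,\delta_b,t_b,q')$, where $\delta_b$ and $t_b$ are unary systems, $\delta_b$ is guarded, and
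\begin{enumerate}
\item[(A1)] for all unary $d$, the system $\delta_bd$ is $q$-good iff $d\le t_b$;
\item[(A2)] $\delta_bN$ has value $q$ for some, equivalently every, closed $N$ of value $q'$.
\end{enumerate}
We write $\tg(b)=q'$. Up to $\equiv$ there are finitely many arrows, and we let $B$ be a set of representatives.

A \emph{cycle at $q$} is a nonempty sequence $b_1\cdots b_n$ of consecutive arrows from $q$ to $q$. It is \emph{good} if its \emph{product} $\delta_{b_1}\cdots\delta_{b_n}$ is $q$-good. A \emph{$q$-labelling} of a symbol $a=(Y,\xi)$ assigns to each $y\in Y$ an arrow $l(y)\in B$ from $q$. It is \emph{sound} if $a((t_{l(y)})_y)$ is $q$-good.
\end{definition}

A \emph{walk} in a graph is a sequence $v_0,y_0,v_1,y_1,\dots$ with $v_{i+1}=G(v_i,y_i)$. Given labellings $l_v$ of the symbols, its \emph{label} is $l_{v_0}(y_0)l_{v_1}(y_1)\cdots$.

\begin{prop}\label{p:complete}
Let $G$ be a closed graph and $q_v=[G@v]$. There are sound $q_v$-labellings $l_v$ of its symbols, with $\tg(l_v(y))=q_{G(v,y)}$, such that the label of every closed walk is a good cycle.
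\end{prop}

\begin{proof}
We enlarge $G$ to a system $N$ by treating its nodes one at a time. We maintain that $N@w$ has value $q_w$ for every node $w$ of $G$.

Let $v$ be the next node, with symbol $a$, and put $d_y=N[N(v,y),v]$. By~\eqref{eq:cut}, $a(d)$ is $q_v$-good. As $\equiv$ has finite index, there is a tuple $(t_{v,y})_y$ above $d$ that is maximal among the tuples $t$ for which $a(t)$ is $q_v$-good. For each $y$, add a copy of $t_{v,y}$ with $*$ replaced by $v$, and add its initial positions to $N(v,y)$. Call the result $N'$. The system $a((d_y+t_{v,y})_y)^\omega$ folds to $N'@v$, and $d_y+t_{v,y}\equiv t_{v,y}$. So $N'@v$ has value $q_v$. For $w\ne v$, the system $N[w,v]\,(N'@v)$ folds to $N'@w$. By~\eqref{eq:cut} and Proposition~\ref{p:subst}, it has the same value as $N@w$.

Let $N$ be the final system. Let $\delta_{v,y}$ consist of the initial node $v$ and the copies of all $t_{v,z}$ attached to it. In direction $z$, the successors of $v$ are the initial positions of the copy of $t_{v,z}$, together with $*$ if $z=y$. For any unary $d$, the system $(\delta_{v,y}d)^\omega$ is precisely $a(t')^\omega$, where $t'_y=t_{v,y}+d$ and $t'_z=t_{v,z}$ for $z\ne y$. By maximality, $\delta_{v,y}d$ is therefore $q_v$-good iff $d\le t_{v,y}$. Moreover, $\delta_{v,y}\,(G@G(v,y))$ has a morphism to $N@v$, so it has value $q_v$. Thus $(q_v,\delta_{v,y},t_{v,y},q_{G(v,y)})$ is an arrow. We let $l_v(y)$ be its representative.

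The labelling $l_v$ is sound by the choice of the $t_{v,y}$. For a closed walk $v_0,y_0,\dots,v_n=v_0$, the system $(\delta_{v_0,y_0}\cdots\delta_{v_{n-1},y_{n-1}})^\omega$ has a morphism to $N@v_0$. So the label of the walk is good.
\end{proof}

The converse is proved by eliminating choices at one node at a time, in a way reminiscent of~\cite{GZ}.

\begin{prop}\label{p:sound}
Let $G$ be a closed graph with an element $q_v\in Q$ for each node. Let $W$ be a set of nodes whose complement is closed under successors. Suppose that
\begin{enumerate}
\item $q_v=[G@v]$ for $v\notin W$;
\item the symbol of each $v\in W$ has a sound $q_v$-labelling $l_v$ with $\tg(l_v(y))=q_{G(v,y)}$;
\item the label of every closed walk inside $W$ is good.
\end{enumerate}
Then $q_v=[G@v]$ for all nodes $v$.
\end{prop}

\begin{proof}
Choose a set $W'\subseteq W$ and a direction $y_v$ for each $v\in W'$. Replace each $v\in W'$ by a copy of $\delta_{l_v(y_v)}$ whose exit leads to $G(v,y_v)$. All references to a replaced node, including those in the notation $H@v$, now mean the initial set of its copy. Call the resulting system $H$ a \emph{hybrid}. We show by downward induction on $|W'|$ that in every hybrid, $H@w$ has value $q_w$ for all nodes $w$ of $G$. The case $W'=\varnothing$ is the proposition.

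Suppose $W'=W$, and follow the chosen directions from $w$, with labels $b_1,b_2,\dots$. If this walk reaches a node $w'\notin W$ after $n\ge 0$ steps, then $\delta_{b_1}\cdots\delta_{b_n}(G_0@w')$ folds to $H@w$, where $G_0$ is the part of $G$ outside $W$. Otherwise the walk enters a closed walk inside $W$, and some system $\delta_{b_1}\cdots\delta_{b_k}(\delta_{b_{k+1}}\cdots\delta_{b_n})^\omega$ folds to $H@w$. The claim follows from (A2) together with (1) or (3), respectively.

Now let $v\in W\setminus W'$ have symbol $a$, and put $d_y=H[H(v,y),v]$. Let $H^y$ be the hybrid in which $v$ is replaced as well, with direction $y$. The system $(\delta_{l_v(y)}d_y)^\omega$ folds to $H^y@v$, which has value $q_v$ by induction. So (A1) gives $d_y\le t_{l_v(y)}$, and this holds for every $y$. As $l_v$ is sound, $a(d)$ is $q_v$-good. By~\eqref{eq:cut}, $H@v$ has value $q_v$.

For $w\ne v$ and any $y$, the systems $H[w,v]\,(H@v)$ and $H[w,v]\,(H^y@v)$ fold to $H@w$ and $H^y@w$. By Proposition~\ref{p:subst} and induction, both have value $q_w$.
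\end{proof}

\subsection{Defining sound labellings}

From here on we use that $\La$ defines nablas.

\begin{prop}\label{p:def}
Let $c$ be a color, and let $l$ assign arrows from $q$ to the elements of a finite nonempty set $Y$.
\begin{enumerate}
\item The set of $\xi\in\T Y$ such that $l$ is sound for $(Y,(c,\xi))$ is definable.
\item Let $p:Z\to Y$ be a surjection of finite sets and $\zeta\in\T Z$. Then $lp$ is sound for $(Z,(c,\zeta))$ iff $l$ is sound for $(Y,(c,\T p(\zeta)))$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a context $u_\nu$ in every class $\nu$. For a nonempty set $A$ of classes and a class $\kappa$, the set
\[
\Gamma_{A,\kappa}=\{\tau\in\T A\mid (A,(c,\tau))((u_\nu)_{\nu\in A})\in\kappa\}
\]
is definable by (R2). Let $a=(Y,(c,\xi))$, let $(d_y)_{y\in Y}$ be unary systems, and put $m(y)=\res(d_y)$ and $A=\bigcup_ym(y)$. Then $m$ is a full marking. We claim that
\begin{equation}\label{eq:res}
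\kappa\in\res(a(d))\quad\text{iff}\quad Y,\xi,m\satone\nabla\Gamma_{A,\kappa}.
\end{equation}
Apply Proposition~\ref{p:subst}, using the contexts $u_\nu$ at the exits. Only the initial node of a splitting of $a$ is reachable. So $\res(a(d))$ consists of the classes of the contexts $(Y',(c,\xi'))((u_{k(y')})_{y'})$, where $f:Y'\to Y$ satisfies $\T f(\xi')=\xi$, and $k(y')\in m(fy')$. Such a context has a morphism to $(A,(c,\T k(\xi')))((u_\nu)_\nu)$. It therefore lies in $\kappa$ iff $\T k(\xi')\in\Gamma_{A,\kappa}$, and then $\T\langle f,k\rangle(\xi')$ is a witness. Conversely, a witness provides such data with $Y'=R_m$. This proves~\eqref{eq:res}.

Soundness of $l$ depends only on the $\equiv$-class of $a((t_{l(y)})_y)$. This class is determined by the sets $\res(a((t_{l(y)}e)_y))$, where $e$ ranges over finitely many representatives for $\equiv$. By~\eqref{eq:res}, these sets are determined by the truth at $\xi$ of finitely many one-step formulas under fixed markings $m$. This gives (1). For (2), since $p$ is surjective, the same formulas apply to $(Z,(c,\zeta))$ and $lp$, under the markings $mp$. By naturality they have the same truth values.
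\end{proof}

\subsection{The automaton}

The $\equiv$-classes of guarded systems form a finite semigroup. Call a stream over $B$ \emph{bad} if, for some $q$ and some idempotent $e$ that is not $q$-good, it has a suffix that is a concatenation of cycles at $q$ with product $e$. This is an $\omega$-regular condition, and it has two properties.
\begin{enumerate}
\item[(B1)] If all closed walks of a finite labelled graph have good labels, then no infinite walk has a bad label. For two cuts of a bad factorization would fall on the same node, and enclose a closed walk with product $e$.
\item[(B2)] If $\beta$ is a cycle and $\alpha\beta\beta\cdots$ is not bad, then $\beta$ is good. For if $s$ is the product of $\beta$, then some $s^n$ is idempotent, and $(s^n)^\omega$ folds to $s^\omega$.
\end{enumerate}
Take a deterministic parity automaton for the streams that are not bad, with state set $Z$, initial state $z_I$ and transitions $(z,b)\mapsto zb$.

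A \emph{$q$-fan} is a set $D\subseteq B$ of arrows from $q$ with $\tg[D]=Q$. Let $\Sigma_{D,c}$ be the set of $\gamma\in\T D$ such that the inclusion $D\to B$ is a sound labelling of $(D,(c,\gamma))$. It is definable by Proposition~\ref{p:def}. For $q_0\in Q$, the automaton $\bbA_{q_0}$ has state set $Q\times Z$, initial state $(q_0,z_I)$, the priorities of $Z$, and the transition map
\[
\Theta((q,z),c)=\bigvee_{D\text{ a $q$-fan}}\nabla\Sigma_{D,c}\,[\,b\mapsto(\tg(b),zb)\,].
\]
For later use we allow a variation. Given a reflexive relation $\preceq$ on $C$, the automaton $\bbA_{q_0}^{\preceq}$ has the transition map $(a,c)\mapsto\bigvee_{c'\preceq c}\Theta(a,c')$ instead.

A finite model is \emph{rich} if every $q\in Q$ is the class of one of its points. Every finite model becomes rich after adding a disjoint finite model. This affects neither classes nor acceptance.

\begin{prop}\label{p:aut}
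Let $(\bbS,s)$ be a rich finite pointed model.
\begin{enumerate}
\item If it has class $q_0$, then $\bbA_{q_0}$ accepts it.
\item If $\bbA_{q_0}^{\preceq}$ accepts it, then there are a finite pointed model $(\bbS',s')$ of class $q_0$ and a morphism $h:\bbS'\to\bbS$ of $\T$-coalgebras, such that $hs'=s$ and the color of each $x$ is $\preceq$-related to that of $hx$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q_x$ for the class of $(\bbS,x)$.

(1) Apply Proposition~\ref{p:complete} to the canonical graph. By richness, $D_v=l_v[S]$ is a $q_v$-fan. By Proposition~\ref{p:def}(2), $\T l_v(\sigma(v))\in\Sigma_{D_v,c}$, where $c$ is the color of $v$. So $\nabla\Sigma_{D_v,c}$ holds at $\sigma(v)$ under the full marking $\eta l_v$. At position $((q_v,z),v)$, player $\exists$ may therefore choose the marking $y\mapsto\{(q_y,z\,l_v(y))\}$. This strategy is winning by (B1).

(2) Fix a positional winning strategy for $\exists$. We extend the canonical graph of $\bbS$ by a set $W$ of new nodes. These are positions of the game, and we generate them starting from $((q_0,z_I),s)$.

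Let $w=((q,z),x)$ be in $W$, and let $n$ be the marking chosen there. It satisfies the disjunct for some $q$-fan $D$ and some color $c'$ that is $\preceq$-related to the color of $x$. Define two $D$-markings of $S$:
\[
m_0(y)=\{b\in D\mid(\tg(b),zb)\in n(y)\},\qquad
m(y)=m_0(y)\cup\{b\in D\mid\tg(b)=q_y\}.
\]
The formula $\nabla\Sigma_{D,c'}$ holds at $\sigma(x)$ under $m_0$, and hence under $m$. Since $D$ is a fan and $\bbS$ is rich, $m$ is full. Take a witness $\rho$, and give $w$ the symbol $(R_m,(c',\rho))$. If $b\in m_0(y)$, direction $(y,b)$ leads to $((\tg(b),zb),y)$, which we put in $W$. Otherwise it leads to the old node $y$. Label this direction by $b$, and put $q_w=q$. By Proposition~\ref{p:def}(2) this labelling is sound.

Every infinite walk inside $W$ from the initial position is a match guided by the strategy. So by (B2) every closed walk inside $W$ has a good label. By Proposition~\ref{p:sound}, the graph started at $((q_0,z_I),s)$ has class $q_0$. Let $(\bbS',s')$ be the model it denotes. Let $h$ fix $S$ and send $((q,z),x)$ to $x$. It is a morphism of $\T$-coalgebras because $\T\pi_S(\rho)=\sigma(x)$.
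\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sim}]
Take equality for $\preceq$. Then $h$ above is a morphism of models, so $\bbA_q$ accepts exactly the finite pointed models of class $q$. Now $L$ is a finite union of classes, and automata are closed under union by Fact~\ref{f:aut}.
\end{proof}

\section{Janin--Walukiewicz theorems}

\begin{thm}[Expressive completeness]\label{t:jw}
Suppose that $\La$ defines nablas, as it does if it has a disjunctive basis. Let $\phi\in\MSO$.
\begin{enumerate}
\item $\phi$ is invariant over finite models iff it is equivalent over finite models to a $\muML$-formula.
\item $\phi$ is invariant over all models iff it is equivalent to a $\muML$-formula.
\end{enumerate}
\end{thm}

In particular, the theorem applies to all examples of Section~\ref{ss:ex}. We need two more propositions, both valid for arbitrary signatures.

\subsection{Finite models}

\begin{prop}\label{p:mso}
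If $\phi\in\MSO$ is invariant over finite models, then its finite models form a $\La$-recognizable class.
\end{prop}

\begin{proof}
Let $\La_0$ be the finite set of liftings in $\phi$. For (R2), suppose that $\xi,\xi'\in\T Y$ belong to the same sets $\lambda_Y(U_1,\dots,U_n)$ with $\lambda\in\La_0$. By naturality, exchanging $\xi$ for $\xi'$ at a node of a closed graph changes the truth of no atomic formula of $\phi$ under any valuation. So each set in (R2) is a Boolean combination of these finitely many sets.

For (R1) we use the composition method. A guarded context $u$ with node set $V$ determines a map $\sigma_u:V\to\F(V+\{*\})$. Consider a valuation of finitely many variables by subsets of $V+\{*\}$. Its \emph{$0$-type} records which of its sets contain $I_u$, which contain $*$, and which of the conditions
\[
U\cap V=\varnothing,\quad U\cap V=\{I_u\},\quad U\cap V\subseteq U',\quad
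\sigma_u[U\cap V]\subseteq\lambda(U_1,\dots,U_n)\ \ (\lambda\in\La_0)
\]
they satisfy. Its \emph{$(k+1)$-type} is the set of $k$-types of its extensions by one variable. For each $k$ and each list of variables there are finitely many types.

Let $H'$ arise from $H$ by replacing an occurrence of $u$ by $u'$. Take valuations on $H$ and $H'$ that agree on the added nodes. They induce valuations for $u$ and $u'$, in which $*$ copies the node that replaced it. We claim that if these have the same $k$-type, then $H$ and $H'$ satisfy the same $\La_0$-formulas of quantifier rank at most $k$. For $k=0$ this follows from naturality, since the added nodes refer only to each other and to $I_u$. In the inductive step, answer a set in $H$ by keeping it on the added nodes and choosing an extension of the same type for $u'$, and symmetrically. The two choices fit together, because types record membership of $I_u$ and of $*$.

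Now let $k$ be the rank of $\phi$. Then $[u]$ is determined by the $k$-types of the valuation of $\Prop$ on $u$, one for each color given to $*$.
\end{proof}

\subsection{Arbitrary models}

The next proof uses the classical translation of monadic second-order logic into tree automata; compare~\cite{Wal,ESV17}.

\begin{prop}\label{p:fmp}
If $\phi\in\MSO$ is satisfiable and invariant over all models, then it has a finite model.
\end{prop}

\begin{proof}
Let $D$ be the carrier of a model of $\phi$. A \emph{tree} is a map $t:D^*\to\F D$. We view it as the model with $\sigma(w)=\F(d\mapsto wd)(t(w))$, pointed at the root. Unravelling the given model yields a tree with a morphism to it. So some tree satisfies $\phi$.

A \emph{tree automaton} has a finite state set $A$, initial states, priorities, and an arbitrary relation $\Delta\subseteq A\times\F D\times A^D$. At position $(a,w)$, player $\exists$ picks $l$ with $(a,t(w),l)\in\Delta$, then $\forall$ picks $d$, and play moves to $(l(d),wd)$. Every $\MSO$-formula is equivalent over trees to such an automaton. For atomic formulas the automaton guesses the colors of the children. Disjunction and $\exists p$ are handled by union and projection.

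For negation, positional determinacy shows that $t$ is rejected iff there are relations $R_{wd}\subseteq A\times A$ with two properties. First, for each $(a,t(w),l)\in\Delta$ there is $d$ with $(a,l(d))\in R_{wd}$. Second, along each branch, every infinite sequence of states that starts in an initial state and follows these relations violates the parity condition. The first property is local. The second is checked by running a deterministic parity automaton along all branches.

Take a tree automaton for $\phi$. Consider the parity game on $A$ in which $\exists$ picks $(a,\xi,l)\in\Delta$ and $\forall$ moves to some $l(d)$. Since a tree is accepted, the winning region $A_0$ of $\exists$ contains an initial state $a_I$. A positional winning strategy gives $\xi_a\in\F D$ and $l_a:D\to A_0$ for each $a\in A_0$. Put $r(\varepsilon)=a_I$, $r(wd)=l_{r(w)}(d)$ and $t(w)=\xi_{r(w)}$. This tree is accepted, and $r$ is a morphism from it to the finite model $(A_0,\,a\mapsto\F l_a(\xi_a))$. By invariance the latter satisfies $\phi$ at $a_I$.
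\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jw}]
The directions from right to left follow from Fact~\ref{f:easy}. If $\phi$ is invariant over finite models, then Proposition~\ref{p:mso}, Theorem~\ref{t:sim} and Fact~\ref{f:aut} give $\psi\in\muML$ with the same finite models. If $\phi$ is invariant over all models, then $\neg(\phi\leftrightarrow\psi)$ is equivalent to an invariant $\MSO$-formula without finite models. By Proposition~\ref{p:fmp} it is unsatisfiable.
\end{proof}

\subsection{Graded modal logic over finite graphs}

For the bag functor, Theorem~\ref{t:jw} concerns models with multiple edges. The Simulation Theorem also gives a result about ordinary finite Kripke models. A characterization of this kind for a local monadic fixpoint logic appears in~\cite{PTK}.

\begin{cor}
Over finite pointed Kripke models, a formula $\phi$ of ordinary monadic second-order logic is invariant under graded bisimulation iff it is equivalent to a formula of the graded $\mu$-calculus.
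\end{cor}

\begin{proof}
Let $\phi$ be invariant, of quantifier rank $k$. Let $\T$ be the bag functor with the graded signature. For a closed graph $G$ define a Kripke model $G^\sharp$ as follows. Its points are a root, with \emph{target} $I_G$, and the triples $(v,y,i)$ with $0\le i<\xi_v(y)$, with target $G(v,y)$. A point with target $w$ has the color of $w$, and its successors are all triples $(w,y,i)$. The target map is a morphism of bag models. Kripke points with the same image under such morphisms are graded bisimilar. So putting $G\in L$ iff $G^\sharp$ satisfies $\phi$ defines an invariant class, which agrees with $\phi$ on Kripke models. By Theorem~\ref{t:sim} it suffices to show that $L$ is recognizable.

For a guarded context $u$, let $u^\sharp$ be the structure on its triples with the edges and colors determined within $u$. Give it two more predicates, for the triples that start at $I_u$ and for those with target $*$. Then $(g(ug')^\omega)^\sharp$ is definable without quantifiers in the disjoint union of $u^\sharp$ and a structure depending only on $g,g'$. The defining formulas depend only on $g$, $g'$ and the color of $I_u$. The rank-$k$ theory of a disjoint union is determined by the theories of its parts. So $[u]$ is determined by that color and the rank-$k$ theory of $u^\sharp$, which gives (R1).

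For (R2), the context $(Y,(c,\xi))(u)$ receives a morphism from the context $u'$ whose initial node has, for each $y$, one direction of weight $0$ and $\xi(y)$ directions of weight $1$, each leading to its own copy of $u_y$. The structure $u'^\sharp$ is the disjoint union of a fixed structure and, for each $y$, of $\xi(y)$ copies of a structure depending only on $u_y$. The rank-$k$ theory of $n$ disjoint copies of a finite structure is eventually constant in $n$. (A set divides the copies into boundedly many kinds, whose numbers can be matched up to the thresholds for rank $k-1$.) So for some $n_0$ the class depends only on the numbers $\min(\xi(y),n_0)$, and these are described by graded modalities.

The converse direction is the standard invariance of the graded $\mu$-calculus.
\end{proof}

\section{Lyndon theorem and uniform interpolation}

Lyndon and uniform interpolation theorems for the modal $\mu$-calculus go back to~\cite{DH}, and Lyndon interpolation to~\cite{AL}. Coalgebraic uniform interpolation is proved in~\cite{MSV} for functors with a quasi-functorial lax extension, and in~\cite{EV} for disjunctive bases. For logics without fixpoints, \cite{SSP} relates one-step interpolation to weak preservation of finite surjective pullbacks, a condition akin to our restriction to full markings.

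Let $\lit(\phi)$ be the set of free literals in the negation normal form of $\phi$. Following~\cite{Kur}, a logic has \emph{uniform Lyndon interpolation} if for all $\phi$ and $K\subseteq\lit(\phi)$ there is a formula $\phi_K$ with $\lit(\phi_K)\subseteq K$ and $\phi\models\phi_K$, such that $\phi_K\models\psi$ whenever $\phi\models\psi$ and $\lit(\phi)\cap\lit(\psi)\subseteq K$.

\begin{thm}\label{t:ui}
If $\La$ defines nablas, then $\muML$ has uniform Lyndon interpolation, and every $\muML$-formula that is monotone in $p$ is equivalent to one that is positive in $p$.
\end{thm}

\begin{proof}
Let $L$ be the class of finite models of $\phi$, and let $K$ be any set of literals over $\Prop$. Put $c'\preceq c$ if $c$ satisfies the conjunction $\chi_{c'}$ of the literals in $K$ that are true in $c'$. The translation of $\bbA_q^{\preceq}$ into a formula solves the equations $a=\bigvee_{c'}(\chi_{c'}\wedge\Theta(a,c'))$ by substitution and fixpoint binding. It therefore uses only literals from $K$. Let $\phi_K$ be the disjunction of these formulas over the classes $q$ that make up $L$.

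By Proposition~\ref{p:fmp}, entailments may be checked on finite models, and hence on rich ones. Proposition~\ref{p:aut}(1) gives $\phi\models\phi_K$. Suppose that $(\bbS,s)$ is rich and satisfies $\phi_K$. Proposition~\ref{p:aut}(2) gives a model $(\bbS',s')$ of $\phi$ and a map $h$. Let $\bbS^h$ be $\bbS'$ with its valuation pulled back from $\bbS$, so that $h:\bbS^h\to\bbS$ is a morphism. Letters outside $\Prop$ get the same value in $\bbS'$ as in $\bbS^h$.

Let $\phi$ be monotone in $p$, and let $K$ contain all literals except $\neg p$. Then $\bbS^h$ arises from $\bbS'$ by enlarging $p$. So $(\bbS,s)$ satisfies $\phi$, and $\phi_K$ is equivalent to $\phi$.

For interpolation, let $\phi\models\psi$ and $\lit(\phi)\cap\lit(\psi)\subseteq K$. A literal that is true at a point in $\bbS'$ and false there in $\bbS^h$ lies outside $K$. Pass from $\bbS'$ to $\bbS^h$ in two steps, first falsifying those literals of this kind that are not in $\lit(\phi)$. The first step preserves $\phi$, so the intermediate model satisfies $\psi$. The second step falsifies no literal of $\psi$. Hence $(\bbS^h,s')$ and $(\bbS,s)$ satisfy $\psi$.
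\end{proof}

The hypothesis cannot be weakened if the signature can describe single transitions. This is the case for every finite separating signature, for example.

\begin{thm}\label{t:nec}
Suppose that for finite nonempty $X$ all singleton subsets of $\T X$ are definable. Then $\muML$ has uniform Lyndon interpolation iff $\La$ defines nablas.
\end{thm}

\begin{proof}
Assume uniform Lyndon interpolation, and let $\Gamma\subseteq\T A$ be definable and, without loss of generality, nonempty. Regard the elements of $A$ as proposition letters. Take satisfiable, mutually exclusive and jointly exhaustive propositional formulas $(e_a)_{a\in A}$ in fresh letters. Put $\phi=\alpha_\Gamma[a\mapsto e_a\wedge a]$ and $K=A\cap\lit(\phi)$.

Turn a one-step model $(X,\xi,m)$ into a pointed model by adding a root and a sink, both of empty color. The root has transition $\xi$. All other points have one fixed transition from $\T\{\text{sink}\}$, and $x\in X$ has color $m(x)$. Points of $X$ with the same color are indistinguishable, so in these models fixpoints converge in $2^{|A|}+2$ steps. Thus $\phi_K$ is equivalent on them to a formula without fixpoints or negations. The truth of such a formula is constant at the sink, and at $x\in X$ it is a monotone function of $m(x)$. At the root it is therefore expressed by a positive one-step formula, which we take as $\nabla\Gamma$.

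Let $m$ be full. If $\rho$ is a witness, then the model built from $(R_m,\rho,m\pi_X)$ satisfies $\phi$ once we make $e_a$ true at the points $(x,a)$. So it satisfies $\phi_K$, and $X,\xi,m\satone\nabla\Gamma$ by naturality.

If there is no witness, take a similar family $(e'_x)_{x\in X}$ in further fresh letters, and put
\[
\theta_x=e'_x\wedge{\textstyle\bigwedge_{a\notin m(x)}}\neg a,\qquad \chi=\alpha_{\{\xi\}}[x\mapsto\theta_x].
\]
Suppose that a point $s$ of some model satisfies $\phi\wedge\chi$. Since $m$ is full, there is a map $k:S\to R_m$ such that $\pi_Ak$ is $a$ wherever $e_a\wedge a$ holds, and $\pi_Xk$ is $x$ wherever $\theta_x$ holds. By monotonicity and~\eqref{eq:alpha}, $\T k(\sigma(s))$ is a witness, a contradiction. So $\phi\models\neg\chi$, and hence $\phi_K\models\neg\chi$. The model built from $(X,\xi,m)$ satisfies $\chi$ once we make $e'_x$ true at $x$. It therefore falsifies $\phi_K$, as required.
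\end{proof}

\section{A functor without a Janin--Walukiewicz theorem}

Let $\T X$ be the set of triples over $X$ with at most two distinct entries~\cite{AM}. Its elements have the forms
\[
f_1(a,b)=(a,a,b),\qquad f_2(a,b)=(a,b,b),\qquad f_3(a,b)=(a,b,a),
\]
and the only identifications are $f_1(a,a)=f_2(a,a)=f_3(a,a)$. The three coordinates give three next-time modalities.

\begin{thm}\label{t:cex}
For this functor there is a monadic second-order formula over the next-time modalities that is invariant over all models, but is not equivalent to a $\muML$-formula for any signature $\La$, even over finite models.
\end{thm}

The formula defines the least fixpoint of an operator, which we now construct. Given a preorder $D$, order $\T D$ by putting $f_k(a,b)\le f_l(a',b')$ if
\[
\text{$k=l$, $a\le a'$ and $b\le b'$,}\qquad\text{or}\qquad\text{$a,b\le o\le a',b'$ for some $o\in D$.}
\]
If $a=b$ or $a'=b'$, the first alternative implies the second. So the relation is well defined, and it is clearly a preorder. Let $D_0=\{0<1\}$ and $D_{n+1}=\T D_n$. Write $\langle ab\rangle$ for $f_1(a,b)\in D_1$, and define the following elements of $D_2$:
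\begin{equation}\label{eq:xyzw}
\begin{aligned}
x&=f_1(\langle10\rangle,\langle00\rangle),&\qquad z&=f_1(\langle11\rangle,\langle01\rangle),\\
y&=f_2(\langle01\rangle,\langle00\rangle),& w&=f_2(\langle11\rangle,\langle10\rangle).
\end{aligned}
\end{equation}
Both $x$ and $y$ lie below both $z$ and $w$, but no $o=f_k(a,b)$ lies between the two pairs. Indeed, if $k\ne1$ then $x\le o\le z$ gives $\langle10\rangle\le a\le\langle01\rangle$. If $k\ne2$ then $y\le o\le w$ gives $\langle01\rangle\le a\le\langle10\rangle$. Both are impossible, as $\langle10\rangle$ and $\langle01\rangle$ are incomparable. Hence in $D_3$
\begin{equation}\label{eq:gap}
f_1(x,y)\not\le f_2(z,w).
\end{equation}

For a set $U$ of points of a model, let $\pat_0^U:S\to D_0$ be its characteristic function, and put $\pat^U_{n+1}(s)=\T(\pat^U_n)(\sigma(s))$. Using three proposition letters $p,q,r$, put $s\in\Phi(U)$ if
\begin{itemize}
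\item $p$ holds at $s$, or
\item $q$ holds at $s$ and all entries of $\sigma(s)$ are in $U$, or
\item $r$ holds at $s$ and $\pat_3^U(s)\ge f_1(x,y)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:cex}]
Each $\pat^U_n(s)$ is monotone in $U$, so $\Phi$ is monotone. It is given by a Boolean combination of iterated next-time formulas. So the statement that the distinguished point lies in every $U$ with $\Phi(U)\subseteq U$ is monadic second-order. Since $\Phi$ commutes with inverse images under morphisms, so do the approximants of its least fixpoint $\mu\Phi$. The statement is therefore invariant.

Suppose that a $\La$-automaton with state set $A$ defines it over finite models. We build a model $\bbS$ with points $c_{ij}$ for $0\le i\le j\le2^{|A|}$, and write $a_j=c_{0j}$. The point $c_{jj}$ has color $\{p\}$ and transition $(c_{jj},c_{jj},c_{jj})$. For $i<j$, the point $c_{ij}$ has color $\{q\}$ and transition $f_1(b_{ij},c_{i+1,j})$, where $b_{ij}$ is a new point with color $\{r\}$ and transition $f_1(x,y)$. Here $x,y,z,w$ and the four $\langle ab\rangle$ now stand for eight points of empty color, private to the pair $(i,j)$. Their transitions are given by~\eqref{eq:xyzw} and $\langle ab\rangle\mapsto f_1(a,b)$, with $1$ read as $a_i$ and $0$ as $a_j$.

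If $a_i\in\mu\Phi$ then $b_{ij}\in\mu\Phi$. So by induction all $a_j$ lie in $\mu\Phi$. By the pigeonhole principle there are $i<j$ such that $\exists$ wins from the same states at $a_i$ and at $a_j$. Let $\bbS'=(S,\sigma')$ result from changing the transition of $b_{ij}$ to $f_2(z,w)$. Let $U$ contain all points except $b_{ij}$ and $c_{0j},\dots,c_{ij}$. Then $a_i\in U$ and $a_j\notin U$, so $\pat^U_3(b_{ij})=f_2(z,w)$ in $\bbS'$. By~\eqref{eq:gap} we get $\Phi(U)\subseteq U$, and thus $a_j\notin\mu\Phi$ in $\bbS'$. We show that the automaton accepts $(\bbS',a_j)$ nonetheless.

Let $Z\subseteq S\times S$ consist of the identity, the pair $(a_j,a_i)$, and the following pairs of points private to $(i,j)$: all of $\{x,y\}\times\{z,w\}$, and all $(\langle ab\rangle,\langle a'b'\rangle)$ with $a\le a'$ and $b\le b'$. Take $(s,s')\in Z$ other than $(a_j,a_i)$. By inspection, $s$ and $s'$ have the same color, and $\sigma(s)=f_k(s_1,s_2)$ and $\sigma'(s')=f_l(s'_1,s'_2)$, where
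\begin{equation}\label{eq:Z}
\text{$k=l$, $s_1Zs'_1$ and $s_2Zs'_2$,}\qquad\text{or}\qquad\{s_1,s_2\}\times\{s'_1,s'_2\}\subseteq Z .
\end{equation}
By naturality, the truth of a positive one-step formula $\alpha$ at $f_k(s_1,s_2)$ under a marking $m$ is a monotone function $\alpha_k(m(s_1),m(s_2))$, and $\alpha_k(E,E)$ does not depend on $k$. It follows that if $\alpha$ holds at $\sigma(s)$ under $m$, then it holds at $\sigma'(s')$ under $m'(t')=\bigcup\{m(t)\mid tZt'\}$. In the second case of~\eqref{eq:Z}, pass through $E=m(s_1)\cup m(s_2)$.

Player $\exists$ now plays in $\bbS'$ while maintaining a shadow match in $\bbS$, guided by her winning strategy from $(a_I,a_j)$. The two matches have the same states and $Z$-related points. She copies a move $m$ as $m'$, and each reply of $\forall$ to $m'$ comes from a reply to $m$. If the pair of points never becomes $(a_j,a_i)$, she wins because she wins the shadow match. If it does, the current state is winning at $a_j$ in $\bbS$, and hence at $a_i$. The points with second index at most $i$, with their private points, form a common submodel of $\bbS$ and $\bbS'$. So that state is winning at $a_i$ in $\bbS'$ too. The automaton thus accepts $(\bbS',a_j)$, a contradiction.
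\end{proof}

Some hypothesis is therefore needed in Theorem~\ref{t:jw}. We have not shown that definability of nablas is necessary for expressive completeness, and an exact description of the functors that satisfy the Janin--Walukiewicz theorem remains open.

\begin{thebibliography}{99}

\bibitem{AM} P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory and Computer Science}, LNCS 389, 1989.

\bibitem{AL} B.~Afshari and G.~E. Leigh. Lyndon interpolation for modal $\mu$-calculus. In \emph{Language, Logic, and Computation (TbiLLC 2019)}, Springer, 2022.

\bibitem{Arnold} A.~Arnold. A syntactic congruence for rational $\omega$-languages. \emph{Theoretical Computer Science} 39, 1985.

\bibitem{CDK} T.~Colcombet, A.~Doumane and D.~Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. In \emph{ICALP 2025}, LIPIcs 334, 152:1--152:16. Revised and extended version: arXiv:2407.12677.

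\bibitem{DH} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski. \emph{Journal of Symbolic Logic} 65, 2000.

\bibitem{ESV15} S.~Enqvist, F.~Seifan and Y.~Venema. Monadic second-order logic and bisimulation invariance for coalgebras. In \emph{LICS 2015}. arXiv:1501.07215.

\bibitem{ESV17} S.~Enqvist, F.~Seifan and Y.~Venema. An expressive completeness theorem for coalgebraic modal $\mu$-calculi. \emph{Logical Methods in Computer Science} 13(2:14), 2017.

\bibitem{EV} S.~Enqvist and Y.~Venema. Disjunctive bases: normal forms and model theory for modal logics. \emph{Logical Methods in Computer Science} 15(1:30), 2019. Corrected version, 2022: arXiv:1710.10706.

\bibitem{FLV} G.~Fontaine, R.~Leal and Y.~Venema. Automata for coalgebras: an approach using predicate liftings. In \emph{ICALP 2010}.

\bibitem{GZ} H.~Gimbert and W.~Zielonka. Games where you can play optimally without any memory. In \emph{CONCUR 2005}.

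\bibitem{GTW} E.~Gr\"adel, W.~Thomas and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, 2002.

\bibitem{JW} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional $\mu$-calculus with respect to monadic second order logic. In \emph{CONCUR 1996}.

\bibitem{Kur} T.~Kurahashi. Uniform Lyndon interpolation property in propositional modal logics. arXiv:1809.00943.

\bibitem{MSV} J.~Marti, F.~Seifan and Y.~Venema. Uniform interpolation for coalgebraic fixpoint logic. In \emph{CALCO 2015}, LIPIcs 35, 238--252.

\bibitem{Moss} L.~Moss. Coalgebraic logic. \emph{Annals of Pure and Applied Logic} 96, 1999.

\bibitem{PTK} M.~Pflueger, D.~Tena Cucala and E.~V. Kostylev. Recurrent graph neural networks and their connections to bisimulation and logic. In \emph{AAAI 2024}.

\bibitem{SV} L.~Santocanale and Y.~Venema. Uniform interpolation for monotone modal logic. In \emph{Advances in Modal Logic} 8, 2010.

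\bibitem{SSP} F.~Seifan, L.~Schr\"oder and D.~Pattinson. Uniform interpolation in coalgebraic modal logic. In \emph{CALCO 2017}, LIPIcs 72, 21:1--21:16.

\bibitem{Wal} I.~Walukiewicz. Monadic second-order logic on tree-like structures. \emph{Theoretical Computer Science} 275, 2002.

\end{thebibliography}

\end{document}
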